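\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\II}{\mathrm{i}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf A rough path over fractional Brownian motion\\[1mm]
with arbitrary Hurst index by harmonic extension}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize
We give a short proof of Unterberger's theorem: the analytic approximations $B^\eta$ of a
multidimensional fractional Brownian motion with any Hurst index $\alpha\in(0,1)$ carry rough paths
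which live in finitely many Gaussian chaoses, satisfy the sharp H\"older moment bounds uniformly in
$\eta$, and converge at rate $\eta^\alpha$. We add iterated commutators, given by a one-line
recursion, to the derivative of $B^\eta$, and take ordinary iterated integrals. The commutators are
chosen so that the $\eta$-derivative of each level is expressed by the preceding level. Both
estimates then follow from an induction of a few lines. When $1/\alpha$ is an integer there is one
extra term, which is bounded by Wick's formula.
\end{quote}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Let $B=(B(1),\ldots,B(d))$ be a $d$-dimensional fractional Brownian motion (fBm) with Hurst index
$\alpha\in(0,1)$. Its coordinates are independent, continuous, centered Gaussian processes on $\R$
with $B_0=0$ and $\E|B_t(i)-B_s(i)|^2=|t-s|^{2\alpha}$. We realize $B$ as the member $\eta=0$ of the
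family
\begin{equation}\label{eq:Beta}
B^\eta_t=c_\alpha\int_\R e^{-\eta|\xi|}\,|\xi|^{\frac12-\alpha}\,
\frac{e^{\II t\xi}-1}{\II\xi}\;W(d\xi),\qquad \eta\ge0 .
\end{equation}
Here $c_\alpha$ is a normalizing constant, and $W$ consists of $d$ independent standard complex white
noises with $\overline{W(d\xi)}=W(-d\xi)$. The smooth processes $B^\eta$, $\eta>0$, are the
\emph{analytic approximations} of $B$ introduced in \cite{Unt09}.

To solve differential equations driven by so irregular a path, the theory of Lyons
\cite{Lyo98,Gub04} asks for substitutes for its iterated integrals up to order
$N:=\lfloor1/\alpha\rfloor$. A \emph{rough path} over a path $X$ is a family
$\XX^n_{ts}\in(\R^d)^{\otimes n}$, $0\le n\le N$, with $\XX^0_{ts}=1$, $\XX^1_{ts}=X_t-X_s$, and the
following properties.
\begin{itemize}
\item[(i)] (\emph{H\"older continuity}) For every $\kappa<\alpha$,
$\XX^n_{ts}=O(|t-s|^{n\kappa})$ on compact sets.
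\item[(ii)] (\emph{multiplicativity})
$\XX^n_{ts}=\sum_{k=0}^n\XX^k_{tu}\otimes\XX^{n-k}_{us}$.
\item[(iii)] (\emph{geometricity}) If $\mathbf i,\mathbf j$ are words in the letters $1,\ldots,d$ of
lengths $m,n$, with $m+n\le N$, then
$\XX^m_{ts}(\mathbf i)\,\XX^n_{ts}(\mathbf j)=\sum_{\mathbf k}\XX^{m+n}_{ts}(\mathbf k)$, where
$\mathbf k$ runs through the shuffles of $\mathbf i$ and $\mathbf j$, counted with multiplicity.
\end{itemize}

For $\alpha>1/4$ the iterated integrals of the usual approximations of $B$ converge to a rough path,
but for $\alpha\le1/4$ and $d\ge2$ their second level diverges \cite{CQ02,Unt09}. Unterberger
\cite{Unt10a} overcame this by Fourier normal ordering. He splits the integrals according to the
ordering of the frequencies, rewrites each piece as a sum over forests, and regularizes the resulting
tree integrals. The algebraic properties are proved in a second paper \cite{Unt10b}.

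Nualart and Tindel \cite{NT11} found a simpler construction, by multiple Stratonovich integrals of a
Volterra kernel. Xu \cite{Xu26} has recently obtained from their method a stationary, causal rough
path with sharp moment bounds. When $1/\alpha$ is an integer, he uses a subtraction at the top level
and a double limit. The main theorems of these two papers do not concern the approximations $B^\eta$.
There is also a deterministic route: the extension theorem of Lyons and Victoir \cite{LV07}, made
constructive by dyadic recursions in \cite{TZ20,BZ22}. It loses a logarithm at a level $n$ with
$n\alpha=1$, see \cite{BZ22}. The construction below uses no trees, no multiple stochastic integrals
and no dyadic recursion, and it treats distinct and coinciding indices together.

\bigskip

The idea is already visible on the L\'evy area
$\mathcal A^\eta_{ts}=\int_s^tdB^\eta_u(1)\int_s^udB^\eta_v(2)$. The path $B^\eta$ has the same
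increments as $t\mapsto U^\eta_t$, where $U$ is the harmonic extension of $B$ to the half-plane
$\{\eta>0\}$. Put $P=\partial_tU$ and $Q=\partial_\eta U$; both are of size $\eta^{\alpha-1}$. One
integration by parts gives
\[
\partial_\eta\mathcal A^\eta_{ts}
=Q^\eta_t(1)\big(B^\eta_t(2)-B^\eta_s(2)\big)-\big(B^\eta_t(1)-B^\eta_s(1)\big)Q^\eta_s(2)
+\int_s^tJ^\eta_u\,du ,
\]
where $J=P(1)Q(2)-Q(1)P(2)$. The two boundary terms are of size $\eta^{\alpha-1}|t-s|^\alpha$, which
is integrable at $\eta=0$. So any divergence comes from the last term. We cancel that term by adding
to $\mathcal A^\eta_{ts}$ the increment $\int_s^tdu\int_\eta^\infty J^y_u\,dy$. The inner integral
converges for $\alpha<1/2$, because $J^y$ is of size $y^{2\alpha-2}$.

Now $J$ is a coordinate of the commutator $[P,Q]=P\otimes Q-Q\otimes P$, and the general case only
requires iterating this operation:
\[
A^{1,\eta}_t=P^\eta_t,\qquad A^{n,\eta}_t=\int_\eta^\infty[A^{n-1,y}_t,Q^y_t]\,dy
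\qquad(2\le n<1/\alpha).
\]
Our rough path over $B^\eta$ is made of the ordinary iterated integrals in $t$ of
$\sum_nA^{n,\eta}_t$.

Several of the ingredients are borrowed. Discarding increments, and ordering the factors by scale,
are ideas of \cite{Unt10a}. That iterated integrals of Lie elements satisfy (ii) and (iii) goes back
to Chen and Ree \cite{Che57,Ree58}; such objects are the smooth rough paths of \cite{BFPP22}. The
logarithmic derivative of the remote past in \cite{Xu26} is a Volterra analogue of $A$. It has the same
threshold $n\alpha<1$, and the critical level is treated there, as here, by centering and
decorrelation. Differentiating in the smoothing scale is the principle of the flow approach
\cite{Duc21}, which is applied to fBm with $\alpha>1/4$ in \cite{CF24}. Finally, extension to a
half-space is a known way of estimating Jacobians and commutators \cite{BN11,LS20}. We have not found
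in the literature the recursion above, or the resulting proof.

\bigskip

Here is the statement.

\begin{Theorem}\label{th:main}
Let $\alpha\in(0,1)$, $d\ge1$ and $N=\lfloor1/\alpha\rfloor$. For every $\eta>0$ there is a rough path
$(\BB^{1,\eta},\ldots,\BB^{N,\eta})$ over $B^\eta$ such that $\BB^{n,\eta}_{ts}$ lies in the sum of
the chaoses of $B$ of order at most $n$, and the following holds. For every $p\in[1,\infty)$ there is
a constant $C=C(\alpha,d,p)$ such that, for $1\le n\le N$, $s,t\in\R$ and $\eta,\eta_1,\eta_2>0$:
\begin{itemize}
\item (uniform H\"older estimate)
\begin{equation}\label{eq:holder}
\|\BB^{n,\eta}_{ts}\|_p\le C\,|t-s|^{n\alpha};
\end{equation}
\item (rate of convergence)
\begin{equation}\label{eq:rate}
\|\BB^{n,\eta_1}_{ts}-\BB^{n,\eta_2}_{ts}\|_p\le C\,|t-s|^{(n-1)\alpha}\,|\eta_1-\eta_2|^{\alpha}.
\end{equation}
\end{itemize}
\end{Theorem}

For $p=2$ this is the main theorem of \cite{Unt10a}, with one necessary correction. The rate is
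printed there without the factor $|t-s|^{(n-1)\alpha}$. That form follows from \eqref{eq:rate} on
every bounded time interval, which is where it is used. On the whole line it fails for $n\ge2$,
whatever rough path is chosen (subsection \ref{ss:remarks}).

\bigskip

Section \ref{s:ext} collects three facts about $P$ and $Q$. Section \ref{s:con} defines the rough path
and computes its derivative in $\eta$. The estimates are proved in Section \ref{s:est}, up to one term
which occurs only if $1/\alpha$ is an integer. Section \ref{s:end} bounds this term and lets
$\eta\to0$. The only outside results used in the proof of the theorem are Wick's formula and the
equivalence of $L^p$-norms on a finite sum of chaoses, and both serve only for that term.

\bigskip

{\bf Notations.} $\|Z\|_p=(\E|Z|^p)^{1/p}$, where $|\cdot|$ is the Euclidean norm. We write
$a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\alpha,d,p$. We compute in the algebra
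$\TT=\bigoplus_{n=0}^N(\R^d)^{\otimes n}$, whose product $ab$ is the tensor product with all terms of
degree $>N$ dropped, and we put $[a,b]=ab-ba$.

\section{The harmonic extension of fBm}\label{s:ext}

For $t\in\R$ and $\eta>0$, let
\[
U^\eta_t=\frac1\pi\int_\R\frac{\eta\,B_u}{(t-u)^2+\eta^2}\,du,\qquad
P^\eta_t=\partial_tU^\eta_t,\qquad Q^\eta_t=\partial_\eta U^\eta_t .
\]
We call $t$ the \emph{time} and $\eta$ the \emph{height} of these variables.

\begin{Lemma}\label{lem:PQ}
The field $U$ lies in the first chaos of $B$ and is a.s.\ smooth, and $B^\eta_t=U^\eta_t-U^\eta_0$.
Moreover:
\begin{itemize}
\item[(a)] If $Z$ is a coordinate of $P^y_u$ or $Q^y_u$, and $Z'$ is a coordinate of $P^z_v$ or
$Q^z_v$, then
\[
|\E ZZ'|\lesssim(|u-v|+y+z)^{2\alpha-2}.
\]
In particular, $\|P^\eta_t\|_p+\|Q^\eta_t\|_p\lesssim\eta^{\alpha-1}$.
\item[(b)] At equal times, $\E[P^y_u(i)\,Q^z_u(j)]=0$ for all $y,z,i,j$.
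\item[(c)] Let $\beta\in(\alpha,1)$. Almost surely, for every $T>0$, the function
$\eta^{1-\beta}(|P^\eta_t|+|Q^\eta_t|)$ is bounded on $\{|t|\le T,\ \eta\ge1/T\}$.
\end{itemize}
\end{Lemma}

{\bf Proof.} The variable $\int_\R|B_u|(1+|u|)^{-1-\beta}du$ has finite mean, so it is a.s.\ finite.
The Poisson kernel and all its derivatives are $O((1+|u|)^{-2})$, locally uniformly in $(t,\eta)$.
Hence $U$ is smooth. For $|t|\le T$ and $\eta\ge1/T$, the gradient of the kernel has length
\[
\frac1{\pi((t-u)^2+\eta^2)}\le\frac{C_T}{(1+|u|+\eta)^2}\le C_T\,(1+|u|)^{-1-\beta}\,\eta^{\beta-1},
\]
which gives (c).

Convolution with the Poisson kernel multiplies $e^{\II t\xi}$ by $e^{-\eta|\xi|}$. Therefore
\[
U^\eta_t=c_\alpha\int_\R|\xi|^{\frac12-\alpha}\,\frac{e^{\II t\xi-\eta|\xi|}-1}{\II\xi}\,W(d\xi),
\]
and $U^\eta_t-U^\eta_0$ is the smooth version of \eqref{eq:Beta}. Differentiating, we see that
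$P^\eta_t$ has the kernel $c_\alpha|\xi|^{\frac12-\alpha}e^{\II t\xi-\eta|\xi|}$, and that $Q^\eta_t$
has the same kernel multiplied by $\II\,\mathrm{sgn}\,\xi$. Coordinates with different indices are
independent. For equal indices,
\[
\E[P^y_u(i)P^z_v(i)]=\E[Q^y_u(i)Q^z_v(i)]=\mathrm{Re}\,R,\qquad
\E[P^y_u(i)Q^z_v(i)]=\mathrm{Im}\,R,
\]
where
\[
R=2c_\alpha^2\int_0^\infty\xi^{1-2\alpha}e^{-(y+z-\II(u-v))\xi}\,d\xi
=2c_\alpha^2\,\Gamma(2-2\alpha)\,\big(y+z-\II(u-v)\big)^{2\alpha-2}.
\]
This gives (a). It also gives (b), because $R$ is real when $u=v$. \eop

\section{Rough path construction}\label{s:con}

\subsection{Choice of the counterterms}

\begin{Definition}\label{def:A}
Let $A^\eta_t=\sum_{n=1}^NA^{n,\eta}_t\in\TT$, where
\begin{equation}\label{eq:A}
A^{1,\eta}_t=P^\eta_t,\qquad A^{n,\eta}_t=\int_\eta^\infty[A^{n-1,y}_t,Q^y_t]\,dy
\qquad(2\le n<1/\alpha).
\end{equation}
If $N\alpha<1$, this defines all the terms, and we put $F=0$. If $N\alpha=1$, we put $A^{N,\eta}_t=0$
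and $F^\eta_t=[A^{N-1,\eta}_t,Q^\eta_t]$.
\end{Definition}

\begin{Lemma}\label{lem:A}
For $1\le n\le N$,
\begin{equation}\label{eq:Abound}
\|A^{n,\eta}_t\|_p\lesssim\eta^{n\alpha-1}.
\end{equation}
Almost surely, $A$ and $\partial_\eta A$ are continuous in $(t,\eta)$, and
\begin{equation}\label{eq:flat}
\partial_\eta A-\partial_tQ+[A,Q]=F .
\end{equation}
\end{Lemma}

{\bf Proof.} For $n=1$ the bound is Lemma \ref{lem:PQ}(a). For $2\le n<1/\alpha$, induction gives
\[
\|A^{n,\eta}_t\|_p\le2\int_\eta^\infty\|A^{n-1,y}_t\|_{2p}\,\|Q^y_t\|_{2p}\,dy
\lesssim\int_\eta^\infty y^{n\alpha-2}\,dy\lesssim\eta^{n\alpha-1}.
\]
Choose $\beta\in(\alpha,1)$ such that $n\beta<1$ for all integers $n<1/\alpha$. The same induction,
run pathwise from Lemma \ref{lem:PQ}(c), bounds the integrand in \eqref{eq:A} by a random multiple of
$y^{n\beta-2}$ on $\{|t|\le T,\ y\ge1/T\}$. So the integrals converge locally uniformly, and $A$ and
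$\partial_\eta A$ are continuous. In degree $1$, identity \eqref{eq:flat} reads
$\partial_\eta P=\partial_tQ$. In higher degrees it restates Definition \ref{def:A}. \eop

In geometric language, $F$ is the curvature of the connection $A\,dt+Q\,d\eta$ on the half-plane. The
counterterms make it vanish in all degrees $n<1/\alpha$.

\subsection{From counterterms to iterated integrals}

\begin{Definition}
Let $\BB^\eta_{ts}=\sum_{n=0}^N\BB^{n,\eta}_{ts}\in\TT$ be the solution of the linear equation
\begin{equation}\label{eq:ode}
\partial_t\BB^\eta_{ts}=A^\eta_t\,\BB^\eta_{ts},\qquad\BB^\eta_{ss}=1 .
\end{equation}
Explicitly, $\BB^{0,\eta}_{ts}=1$ and, for $n\ge1$,
\begin{equation}\label{eq:explicit}
\BB^{n,\eta}_{ts}=\sum_{k=1}^n\ \sum_{n_1+\cdots+n_k=n}\
\int_s^tdu_1\int_s^{u_1}du_2\cdots\int_s^{u_{k-1}}du_k\ A^{n_1,\eta}_{u_1}\cdots A^{n_k,\eta}_{u_k}.
\end{equation}
\end{Definition}

\begin{Lemma}\label{lem:alg}
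$\BB^\eta$ is a rough path over $B^\eta$, and $\BB^{n,\eta}_{ts}$ lies in the sum of the chaoses of
order at most $n$.
\end{Lemma}

{\bf Proof.} We have $\BB^{1,\eta}_{ts}=\int_s^tP^\eta_u\,du=B^\eta_t-B^\eta_s$. Property (i) holds
because \eqref{eq:explicit} is $O(|t-s|)$ on compact sets and $n\alpha\le1$. As functions of $t$,
$\BB^\eta_{ts}$ and $\BB^\eta_{tu}\BB^\eta_{us}$ solve the same linear equation and agree at $t=u$.
This proves (ii).

For (iii) we recall the classical argument. Write $\TT\boxtimes\TT$ for the tensor square of the
algebra $\TT$, truncated at total degree $N$. Let $\Delta:\TT\to\TT\boxtimes\TT$ be the algebra
morphism with $\Delta a=a\boxtimes1+1\boxtimes a$ for $a\in\R^d$. The $(\mathbf i,\mathbf j)$
coordinate of $\Delta X$ is the sum of $X(\mathbf k)$ over the shuffles $\mathbf k$ of $\mathbf i$ and
$\mathbf j$. So (iii) means $\Delta\BB^\eta_{ts}=\BB^\eta_{ts}\boxtimes\BB^\eta_{ts}$. The elements
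$a\in\TT$ satisfying $\Delta a=a\boxtimes1+1\boxtimes a$ form a linear subspace which contains $\R^d$
and is stable under commutators. It therefore contains $A^\eta_t$. Hence both $\Delta\BB^\eta_{ts}$
and $\BB^\eta_{ts}\boxtimes\BB^\eta_{ts}$ solve
$\partial_tY=(A^\eta_t\boxtimes1+1\boxtimes A^\eta_t)Y$ with $Y_s=1$, and they are equal.

Finally, \eqref{eq:A} and \eqref{eq:explicit} express each coordinate of $\BB^{n,\eta}_{ts}$ through
integrals of products of $n$ variables of the first chaos. These integrals converge absolutely in
$L^2$, by the proof of \eqref{eq:Abound}. This gives the last assertion. \eop

\subsection{The scale equation}

The following identity is the heart of the proof.

\begin{Proposition}\label{prop:scale}
Almost surely, for all $s,t\in\R$ and $\eta>0$,
\begin{equation}\label{eq:scale}
\partial_\eta\BB^\eta_{ts}=Q^\eta_t\,\BB^\eta_{ts}-\BB^\eta_{ts}\,Q^\eta_s+\int_s^tF^\eta_u\,du .
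\end{equation}
\end{Proposition}

{\bf Proof.} By Lemma \ref{lem:A} and \eqref{eq:explicit}, we may differentiate \eqref{eq:ode} in
$\eta$. Fix $s$, drop the superscript $\eta$, and put
$D_t=\partial_\eta\BB_{ts}-Q_t\BB_{ts}+\BB_{ts}Q_s$. Then $D_s=0$, and
\begin{align*}
\partial_tD_t
&=(\partial_\eta A_t)\BB_{ts}+A_t\,\partial_\eta\BB_{ts}-(\partial_tQ_t)\BB_{ts}
-Q_tA_t\BB_{ts}+A_t\BB_{ts}Q_s\\
&=A_tD_t+\big(\partial_\eta A_t-\partial_tQ_t+[A_t,Q_t]\big)\BB_{ts}\\
&=A_tD_t+F_t\BB_{ts}.
\end{align*}
Since $F$ has top degree, $F_t\BB_{ts}=F_t$ and $A_tF_u=0$. Thus $t\mapsto\int_s^tF_u\,du$ solves the
same linear equation as $D$, with the same value at $t=s$. \eop

\section{H\"older estimate and rate of convergence}\label{s:est}

We now prove \eqref{eq:holder} and \eqref{eq:rate}. We may assume $h:=|t-s|>0$. We use the bound
\begin{equation}\label{eq:Fbound}
\Big\|\int_s^tF^\eta_u\,du\Big\|_p\lesssim\eta^{\alpha-1}\,h^{(N-1)\alpha}.
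\end{equation}
It is trivial if $N\alpha<1$, since then $F=0$. For $N\alpha=1$ it is Lemma \ref{lem:F} below.

We argue by induction on $n$, for all $p$ at once. Let $1\le n\le N$, and assume \eqref{eq:holder} at
level $n-1$; at level $0$ it is obvious.

\medskip

\underline{First step: rate of convergence.} Take the component of degree $n$ in \eqref{eq:scale}.
The term containing $F$ contributes only if $n=N$. So Lemma \ref{lem:PQ}(a), the induction hypothesis
and \eqref{eq:Fbound} give
\[
\|\partial_\eta\BB^{n,\eta}_{ts}\|_p
\lesssim\big(\|Q^\eta_t\|_{2p}+\|Q^\eta_s\|_{2p}\big)\,\|\BB^{n-1,\eta}_{ts}\|_{2p}
+\eta^{\alpha-1}h^{(n-1)\alpha}
\lesssim\eta^{\alpha-1}h^{(n-1)\alpha}.
\]
Integrate from $\eta_1$ to $\eta_2$. Since $|\eta_1^\alpha-\eta_2^\alpha|\le|\eta_1-\eta_2|^\alpha$,
we obtain \eqref{eq:rate} at level $n$.

\medskip

\underline{Second step: H\"older estimate.} If $\eta\ge h$, then \eqref{eq:explicit},
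\eqref{eq:Abound} and H\"older's inequality give
\[
\|\BB^{n,\eta}_{ts}\|_p\lesssim\sum_{k=1}^nh^k\eta^{n\alpha-k}
=h^{n\alpha}\sum_{k=1}^n(h/\eta)^{k-n\alpha}\lesssim h^{n\alpha},
\]
because $k\ge1\ge n\alpha$. If $\eta<h$, we compare with height $h$, using the first step:
\[
\|\BB^{n,\eta}_{ts}\|_p\le\|\BB^{n,h}_{ts}\|_p+\|\BB^{n,\eta}_{ts}-\BB^{n,h}_{ts}\|_p
\lesssim h^{n\alpha}+h^{(n-1)\alpha}h^\alpha .
\]
This is \eqref{eq:holder} at level $n$, and closes the induction. \eop

Together with Lemma \ref{lem:alg}, this proves Theorem \ref{th:main} whenever $1/\alpha$ is not an
integer.

\section{End of proof and final remarks}\label{s:end}

\subsection{Estimates: case where $1/\alpha$ is an integer}

We use two standard facts. By Wick's formula, the mean of a product of centered, jointly Gaussian
variables is the sum, over all pairings of the factors, of the products of the covariances of the
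pairs \cite[Theorem 1.28]{Jan97}. On the sum of the chaoses of order at most $N$, one has
$\|Z\|_p\le C_{N,p}\|Z\|_2$ \cite[Theorem 5.10]{Jan97}.

\begin{Lemma}\label{lem:F}
If $N\alpha=1$, then \eqref{eq:Fbound} holds.
\end{Lemma}

{\bf Proof.} By the second fact we may take $p=2$. Let $f_u$ be a coordinate of $F^\eta_u$. Since
$(N-1)\alpha=1-\alpha$, we must show that
\begin{equation}\label{eq:goal}
\int_s^t\!\!\int_s^t|\E f_uf_v|\,du\,dv\lesssim\eta^{2\alpha-2}h^{2-2\alpha}.
\end{equation}
Put $r=|u-v|>0$. Every monomial in $f_u$ contains exactly one factor $P$. By Lemma \ref{lem:PQ}(b),
\emph{in a non-zero term of Wick's formula for $\E f_uf_v$, this factor is paired with a factor at
time $v$}.

\medskip

\underline{Case $N=2$.} Here $\alpha=\frac12$ and $F^\eta_u=[P^\eta_u,Q^\eta_u]$. Both pairs must join
time $u$ to time $v$, so Lemma \ref{lem:PQ}(a) gives $|\E f_uf_v|\lesssim(r+\eta)^{-2}$. The double
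integral is then $\lesssim h/\eta$, which is \eqref{eq:goal}.

\medskip

\underline{Case $N\ge3$.} Unfolding \eqref{eq:A} gives
\[
F^\eta_u=\int_{y_1>\cdots>y_{N-2}>\eta}
\Big[\big[\cdots[P^{y_1}_u,Q^{y_1}_u],\ldots,Q^{y_{N-2}}_u\big],Q^\eta_u\Big]\,dy_1\cdots dy_{N-2}.
\]
Each coordinate of the integrand is a signed sum of $2^{N-1}$ monomials $M_u(\mathbf y)$. A monomial
has $N$ Gaussian factors, at heights $y_1,y_1,y_2,\ldots,y_{N-2},\eta$. Let
\[
w(\mathbf y)=(\eta\,y_1^2\,y_2\cdots y_{N-2})^{\alpha-1},\qquad
\rho(a)=\Big(\frac a{a+r}\Big)^{1-\alpha},
\]
and note that $\rho$ is increasing.

Consider a non-zero term of Wick's formula for $\E[M_u(\mathbf y)M'_v(\mathbf z)]$, where $M'$ is a
second such monomial. By Lemma \ref{lem:PQ}(a), any pair of factors at heights $a,b$ has covariance
$\lesssim(ab)^{\alpha-1}$ in absolute value. The factor $P$ of $M_u(\mathbf y)$ is paired with a
factor of $M'_v(\mathbf z)$, at some height $b\le z_1$. For this pair we have the better bound
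\[
(r+y_1+b)^{2\alpha-2}\le(r+y_1)^{\alpha-1}(r+b)^{\alpha-1}
\le(y_1b)^{\alpha-1}\rho(y_1)\,\rho(z_1).
\]
Multiplying over the pairs, we get
\[
|\E[M_u(\mathbf y)M'_v(\mathbf z)]|\lesssim w(\mathbf y)\rho(y_1)\cdot w(\mathbf z)\rho(z_1).
\]
Integrating each of the $N-3$ variables $y_2,\ldots,y_{N-2}$ over $(0,y_1)$ produces a constant times
$y_1^{(N-3)\alpha}=y_1^{1-3\alpha}$. Hence
\[
\int w(\mathbf y)\rho(y_1)\,d\mathbf y
\lesssim\eta^{\alpha-1}\int_0^\infty y_1^{-2\alpha}(y_1+r)^{\alpha-1}\,dy_1
\lesssim\eta^{\alpha-1}r^{-\alpha};
\]
the last integral converges because $0<\alpha<\frac12$. The same bound holds for $\mathbf z$, so
$|\E f_uf_v|\lesssim\eta^{2\alpha-2}|u-v|^{-2\alpha}$. Since $2\alpha<1$, this gives \eqref{eq:goal}.
\eop

The proof of Theorem \ref{th:main} is complete.

\subsection{The limit $\eta\to0$}

As in \cite{Unt10a}, the theorem yields a rough path over $B$ itself. We use Kolmogorov's criterion
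for rough paths \cite[Appendix A]{FV10}, in the following form. Let $\XX,\YY$ be continuous random
families on $[0,T]$ satisfying (ii) and (iii), and let $0<\kappa<\gamma<1/N$. Suppose that, for all
$p<\infty$ and $1\le n\le N$,
\[
\|\XX^n_{ts}\|_p+\|\YY^n_{ts}\|_p\le C_p|t-s|^{n\gamma},\qquad
\|\XX^n_{ts}-\YY^n_{ts}\|_p\le\varepsilon\,C_p|t-s|^{n\gamma}.
\]
Then $\sup_{s\ne t}|\XX^n_{ts}-\YY^n_{ts}|/|t-s|^{n\kappa}$ is $O(\varepsilon)$ in every $L^p$.

Let $\kappa<\alpha$ and $0<\theta<\alpha-\kappa$. Interpolating between \eqref{eq:holder} and
\eqref{eq:rate} gives
\[
\|\BB^{n,\eta_1}_{ts}-\BB^{n,\eta_2}_{ts}\|_p\lesssim|\eta_1-\eta_2|^\theta\,|t-s|^{n\alpha-\theta}.
\]
So the criterion applies with $\gamma=\alpha-\theta$ and $\varepsilon=|\eta_1-\eta_2|^\theta$. It
follows that $\BB^{n,\eta}$ converges in the $n\kappa$-H\"older norm on $[0,T]$, in every $L^p$, at
rate $\eta^\theta$. Properties (ii) and (iii) pass to the limit, as do the moment bounds. The limit is
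therefore a rough path over $B$ satisfying \eqref{eq:holder}.

\subsection{Three remarks}\label{ss:remarks}

{\bf 1. The power of $|t-s|$ in \eqref{eq:rate} is the only possible one.} For \emph{any} rough path
$\XX^\eta$ over $B^\eta$, property (iii) forces
\[
\XX^{n,\eta}_{ts}(1,\ldots,1)=\frac1{n!}\big(B^\eta_t(1)-B^\eta_s(1)\big)^n .
\]
Fix $s\ne t$ and $\eta_1\ne\eta_2$. The variance of $B^\eta_t(1)-B^\eta_s(1)$ is strictly decreasing
in $\eta$, so the difference of these coordinates at $\eta_1$ and $\eta_2$ has non-zero $L^2$-norm. If
$s,t,\eta_1,\eta_2$ are all multiplied by $\lambda>0$, this norm is multiplied by $\lambda^{n\alpha}$,
by \eqref{eq:Beta}. Hence a bound $C|t-s|^a|\eta_1-\eta_2|^\alpha$ can hold for all values of the
parameters only if $a=(n-1)\alpha$.

\medskip

{\bf 2. Deterministic paths.} If $1/\alpha$ is not an integer, the estimates use only the size of $P$
and $Q$. The harmonic extension of any globally $\alpha$-H\"older path has gradient
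$O(\eta^{\alpha-1})$. So Sections \ref{s:con} and \ref{s:est}, with absolute values in place of
$L^p$-norms, also prove the Lyons--Victoir theorem \cite{LV07} for such a path in $\R^d$.

\medskip

{\bf 3. Locality.} Our $\BB^\eta_{ts}$ and its limit depend on the path outside $[s,t]$, including its
future. For $\alpha\le1/4$ and $d\ge2$, some dependence on the outside is unavoidable
\cite{ChF26,Han26}. If an adapted rough path is needed, the constructions of \cite{NT11,Xu26} should
be used instead.

\end{document}
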